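\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\step}[1]{\par\medskip\noindent\textit{\textbf{Step #1.}}\ }
\newcommand{\bul}{\par\smallskip\noindent$\bullet$\ }
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\init}{\mathrm{in}}
\newcommand{\indic}{\mathbf 1}
\newcommand{\weight}[1]{\langle #1\rangle}
\DeclareMathOperator{\divg}{div}

\title[Large time behaviour of the fractional Keller--Segel equation]{Fractional Keller--Segel Equation: Large Time Behaviour for Every Mass}
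\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large time behaviour of the equation
\[
\partial_t\rho=\Delta^{\frac\alpha2}\rho+\lambda\,\mathrm{div}((K*\rho)\rho),\qquad K(x)=\frac{x}{|x|^\beta},
\]
for all $d\geq2$, $0<\alpha<2$ and $0<\beta\leq d$. The data are nonnegative, integrable and bounded, with no assumption of smallness, symmetry or moments. If $\beta<\alpha$, there is exactly one stationary state of each mass up to translation, and it attracts every solution. If $\beta=\alpha$, the same is true of a self-similar solution. If $\beta>\alpha$, a solution either blows up before a time that depends only on its mass, or is global and asymptotic to the $\alpha$-stable law. For $\alpha<\beta<2$, concentrated solutions collapse to a Dirac mass, which then disappears in finite time. No free energy is known for this equation. It is replaced by a variance taken relative to the radial profile, which is finite on limiting trajectories although the noise has no second moment.
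\end{abstract}

\maketitle

\section{Introduction}

A population whose members attract each other and occasionally make long jumps is described by an aggregation equation with fractional diffusion \cite{Esc,BC}. The basic question about such a model is which mechanism prevails in the long run, and what the population then looks like. We answer it for power law attraction.

Let $d\geq2$, $\al\in(0,2)$, $\beta\in(0,d]$ and $\lambda>0$. The fractional Keller--Segel equation on $\R^d$ reads
\begin{equation}\label{eq:FKS}\tag{FKS}
\partial_t\rho=I\rho+\lambda\divg((K*\rho)\rho),\qquad K(x):=\frac{x}{|x|^\beta},
\end{equation}
where $I=\Delta^{\frac\al2}$ is given by
\[
Iu(x)=\mathrm{p.v.}\int(u(x+z)-u(x))\,\nu(z)\dd z,\qquad \nu(z):=c_{d,\al}|z|^{-d-\al}.
\]
The Newtonian kernel corresponds to $\beta=d$. The mass, denoted by $M_0$, is conserved.

With local diffusion, equations of this kind are gradient flows, and the free energy is the main tool for their asymptotics. It gives convergence to a self-similar solution for the classical equation $\al=\beta=d=2$ below the critical mass \cite{BDP,EM}. It also gives the radial symmetry of stationary states for nonlinear diffusion and, in the plane, convergence to equilibrium \cite{CHVY}; see the survey \cite{CCY}. Radial solutions can be treated by comparison of masses as well \cite{KY}.

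No free energy is known when $\al<2$, and the literature is mostly about existence and blow-up. We refer to \cite{BW,BK,BKL,LRZ} for small global solutions and for blow-up criteria, to \cite{BKZ} for large radial solutions with the Newtonian kernel, to \cite{Sal} for the particle approximation, and to \cite{BC,BG} for dimension one, where Bournaveas and Calvez raised the question of self-similar asymptotics. Lafleche and Salem \cite{LS} studied the two-parameter family \eqref{eq:FKS} and its three regimes. In the \emph{diffusion dominated} case $\beta<\al$ they obtained global solutions with bounded $L^p$ norms. In the \emph{fair competition} case $\beta=\al$ they obtained decay for small mass. In the \emph{aggregation dominated} case $\beta>\al$ they proved that small solutions decay and that concentrated even solutions blow up, and they expected these to be the only two behaviours.

To our knowledge, the published results do not identify the limit of a general large solution in any of the three regimes. The works on stationary laws of McKean--Vlasov equations with L\'evy noise, such as \cite{LMW,BaoW}, rely on a confining drift and do not cover \eqref{eq:FKS}. Here the equation is translation invariant, and for $\beta>1$ the force is singular, is not monotone, and vanishes at infinity.

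\section{Main Results}\label{sec:results}

The outcome is the following trichotomy, valid for every mass.
\begin{center}\medskip
\begin{tabular}{c|l|l}
regime & known from \cite{LS} & large time behaviour\\\hline
$\beta<\al$ & bounded $L^p$ norms & the unique stationary state\\
$\beta=\al$ & decay for small mass & the unique self-similar solution\\
$\beta>\al$ & decay for small data, blow-up criteria & early blow-up, or the $\al$-stable law
\end{tabular}\medskip
\end{center}

We write $\weight x=\sqrt{1+|x|^2}$, and we fix a smooth radially nonincreasing function $\chi$ with $\indic_{B_1}\leq\chi\leq\indic_{B_2}$. The kernel $G_t$ of $e^{tI}$ is radially nonincreasing and satisfies (see \cite{BlG,BJ})
\begin{equation}\label{eq:heat}
|\nabla^jG_t(x)|\leq C\,t\,(t^{1/\al}+|x|)^{-d-\al-j},\qquad j=0,1,2.
\end{equation}
In order to include self-similar variables, we consider the kernels
\[
\KK(x):=\kappa x+\lambda K(x),\qquad \KK_0:=\chi\KK,\qquad \KK_c:=(1-\chi)\KK,
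\]
where $\kappa=0$ unless stated otherwise. For $\beta<1$ the kernel grows, and $K*\rho$ requires a moment. The field
\begin{equation}\label{eq:b}
b[\mu](x):=\int\big(\KK(x-y)+\KK_c(y)\big)\mu(\mathrm dy)
\end{equation}
requires none, since $\KK_c$ is odd and Lipschitz. It differs from $\KK*\mu$ by a constant vector whenever the latter exists. Symmetrization gives $\int\nabla\varphi\cdot b[\mu]\,\mu=\iint S_\varphi\,\mu\otimes\mu$, with
\begin{align*}
2S_\varphi(x,y):={}&(\nabla\varphi(x)-\nabla\varphi(y))\cdot\KK_0(x-y)\\
&+\nabla\varphi(x)\cdot(\KK_c(x-y)+\KK_c(y))+\nabla\varphi(y)\cdot(\KK_c(y-x)+\KK_c(x)).
\end{align*}

\begin{definition}\label{def:sol}
A solution on a time interval is a narrowly continuous family of nonnegative measures $\rho(t)$ of constant mass $M_0>0$ such that, for some locally bounded measurable $\xi(t)\in\R^d$,
\[
\partial_t\rho=I\rho+\divg(b\rho),\qquad b:=b[\rho(t)]+\xi(t).
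\]
This means that $\dt\int\varphi\rho=\int(I\varphi-\xi\cdot\nabla\varphi)\rho-\iint S_\varphi\,\rho\otimes\rho$ for all $\varphi\in C_c^\infty$. The solution is called bounded if $t\mapsto\|\rho(t)\|_{L^\infty}$ is locally bounded. A bounded solution on $[0,T)$ blows up at $T<\infty$ if $\limsup_{t\to T}\|\rho(t)\|_{L^\infty}=\infty$.
\end{definition}

Unbounded solutions are only considered for $\beta<2$, in which case $S_\varphi$ is bounded and continuous.

The vector $\xi$ is a choice of frame. If $z$ is locally Lipschitz, then $\rho(t,\cdot+z(t))$ is again a solution, with $\xi$ replaced by $\xi+z'+\int(\KK_c(y)-\KK_c(y-z))\rho(t,\mathrm dy)$. By solving a Lipschitz differential equation for $z$, with any prescribed value at one time, we can therefore reach the \emph{standard frame} $\xi=0$. Equation \eqref{eq:FKS} as written is the \emph{natural frame} $b=\lambda K*\rho$, which is always available if $\beta\geq1$. Every nonnegative $\rho^\init\in L^1\cap L^\infty$ generates a bounded solution that is global or blows up (Lemma~\ref{lem:exist}).

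Our main result concerns the first two regimes.

\begin{theorem}\label{thm:main}
Let $0<\beta\leq\al<2$ and $M_0>0$. No bounded solution blows up. Moreover, there is a radially nonincreasing $U\in L^1\cap L^\infty$ of mass $M_0$ such that the following holds for every bounded solution $\rho$ on $[0,\infty)$ of mass $M_0$.

\bul If $\beta<\al$, then $U$ is a stationary solution, and there are points $a(t)\in\R^d$ such that
\[
\lim_{t\to\infty}\|\rho(t,a(t)+\cdot)-U\|_{L^p}=0\qquad\text{for all }p\in[1,\infty).
\]
In particular, every bounded stationary solution of mass $M_0$ is a translate of $U$.

\bul If $\beta=\al$, then $t^{-d/\al}U(t^{-1/\al}x)$ is a solution, and there are points $a(t)\in\R^d$ such that
\[
\lim_{t\to\infty}\|t^{d/\al}\rho(t,a(t)+t^{1/\al}\,\cdot)-U\|_{L^p}=0\qquad\text{for all }p\in[1,\infty).
\]
In particular, every bounded self-similar profile of mass $M_0$ is a translate of $U$. If $\beta\geq1$, one can take $a(t)=0$ in the natural frame.
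\end{theorem}

Dividing $\rho$ by $M_0$ replaces $\lambda$ by $\lambda M_0$, so that we may assume $M_0=1$. If $\beta=\al$, the change of variables
\begin{equation}\label{eq:selfsim}
f(\tau,y)=e^{d\tau/\al}\rho(e^\tau-1,e^{\tau/\al}y)
\end{equation}
is then a bijection between solutions with $\kappa=0$ and solutions with $\kappa=1/\al$. The two cases of Theorem~\ref{thm:main} become
\begin{equation}\label{eq:H}\tag{H}
\beta<\al,\quad\kappa=0,\quad\gamma:=\beta\qquad\text{or}\qquad\beta=\al,\quad\kappa=1/\al,\quad\gamma:=0.
\end{equation}
In both of them $U$ is stationary, and $|\KK(x)|$ behaves like $|x|^{1-\gamma}$ at infinity, with $\gamma<\al$. Theorem~\ref{thm:main} follows from a Liouville theorem.

\begin{theorem}\label{thm:liouville}
Assume \eqref{eq:H}. Let $\rho$ be a bounded solution of mass $1$ defined for all $t\in\R$, and suppose that $(\rho(t,a(t)+\cdot))_{t\in\R}$ is tight for some points $a(t)$. Then $\rho(t)$ is a translate of $U$ for every $t$.
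\end{theorem}

The idea of the proof is the following. The second moment of the noise is infinite, but formally it is the same for all solutions. It cancels in a difference, which suggests the identity
\begin{equation}\label{eq:formal}
\dt\iint|x-y|^2(\rho^{\otimes2}-U^{\otimes2})=-2\iint\big(\kappa|x-y|^2+\lambda|x-y|^{2-\beta}\big)(\rho^{\otimes2}-U^{\otimes2}).
\end{equation}
A rearrangement argument shows that $\rho(t)$ is less concentrated than $U$. Since $\beta<2$, both integrals in \eqref{eq:formal} are then nonnegative, and the first one is a Lyapunov functional.

The difficulty is to make sense of this functional. The a priori estimates give moments of order less than $\al-\gamma$ only, and this number can be arbitrarily small. We prove that the tail of $\rho$ is universal: for suitable centres, $\rho-U$ has a bounded moment of order larger than $2$ (Proposition~\ref{prop:tail}). The reason is that the mass at distance $r$ from the core is renewed in a time $r^\gamma$ by long jumps, and these depend only weakly on the shape of the core.

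Some of the tools are borrowed. Symmetrization was applied to chemotaxis in \cite{DNR,KY} and to fractional diffusion in \cite{VV}. Gallagher, Gallay and Lions \cite{GGL} combined a comparison obtained by splitting with the second moment to characterize the Oseen vortex, and a related combination bounds the second moment in \cite{CHVY}. The variance is finite in these works.

We turn to the third regime. The next theorem confirms, for bounded data, the dichotomy expected in \cite[Section~2]{LS}. It includes the Newtonian kernel in every dimension $d\geq2$.

\begin{theorem}\label{thm:agg}
Let $\al<\beta\leq d$. There are constants $C$ and $C_*$, depending only on $d$, $\al$ and $\beta$, such that every bounded solution on $[0,T)$ satisfies
\begin{equation}\label{eq:eventual}
\|\rho(t)\|_{L^\infty}\leq CM_0\,t^{-d/\al}\qquad\text{for }\ T_*:=C_*(\lambda M_0)^{\frac{\al}{\beta-\al}}\leq t<T.
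\end{equation}
In particular, no solution blows up after $T_*$. If $T=\infty$, there are points $a(t)$ such that
\begin{equation}\label{eq:stable}
\lim_{t\to\infty}\|t^{d/\al}\rho(t,a(t)+t^{1/\al}\,\cdot)-M_0G_1\|_{L^p}=0\qquad\text{for all }p\in[1,\infty).
\end{equation}
If $\beta\geq1$, one can take $a(t)=0$ in the natural frame.
\end{theorem}

By scaling, the power of $\lambda M_0$ in $T_*$ is optimal as soon as one solution blows up. For $\beta<2$ we can follow the solution through the singularity.

\begin{theorem}\label{thm:collapse}
Let $\al<\beta<2$, $M_0=1$ and $m=\frac{\al+\beta}2$.

\bul If $\rho(0)$ is supported in a ball of radius $\ell$, then any solution satisfies, for $t>0$,
\[
\max_{a\in\R^d}\rho(t,\{a\})\geq1-C\big(\ell^2t^{-2/m}+t^{1-\al/m}\big),\qquad C=C(d,\al,\beta,\lambda).
\]

\bul Every bounded probability density generates a solution on $[0,\infty)$ that is bounded near $t=0$ and on $[T_*,\infty)$, and satisfies \eqref{eq:eventual} and \eqref{eq:stable}.
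\end{theorem}

Thus, if $\ell$ is small, almost all the mass sits at a single point during an interval of time, and this atom has disappeared by time $T_*$.

\begin{remark}
We do not obtain rates of convergence, and we do not locate $a(t)$ outside the cases mentioned above. The proofs do not use uniqueness for the Cauchy problem, for which we refer to \cite{LS}. We do not claim that the continuation in Theorem~\ref{thm:collapse} is unique.
\end{remark}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:liouville}}\label{sec:main}

From now on $M_0=1$. Differential inequalities are understood in integrated form between any two times.

\subsection{A priori estimates.}

We call a field $b(t,x)$ \emph{admissible} if, locally uniformly in time, $|b|\leq C\weight x$, $\divg b$ is bounded, and $b$ is either Lipschitz in $x$, or log-Lipschitz with $\nabla b\in L^2$. The drift of a bounded solution is admissible. It is of the first kind if $\beta<d$ and of the second kind if $\beta=d$. We start with standard facts on the linear equation.

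\begin{lem}\label{lem:linear}
Let $b$ be admissible and $\Lambda(t):=\int_0^t\|\divg b\|_{L^\infty}$. We consider functions that are weakly continuous in time and locally bounded in $L^1\cap L^\infty$.

\emph{(i)} Let $L$ be a positive multiple of $I$, or of the operator obtained by replacing $\nu$ with $\chi\nu$. Assume that $\partial_tw=Lw+\divg(bw)+\Sigma$, where the measures $\Sigma(t)$ have locally bounded total variation. If $\varphi(t,x)\geq0$ is smooth and constant for large $|x|$, then
\[
\dt\int\varphi|w|\leq\int(\partial_t\varphi+L\varphi-b\cdot\nabla\varphi)|w|+\int\varphi\dd|\Sigma|.
\]

\emph{(ii)} Given a bounded probability density $\mu(0)$, the equation $\partial_t\mu=I\mu+\divg(b\mu)$ has a unique solution, and $\|\mu(t)\|_{L^\infty}\leq e^{\Lambda(t)}\|\mu(0)\|_{L^\infty}$. It is the law of
\begin{equation}\label{eq:SDE}
X_t=X_0-\int_0^tb(s,X_s)\dd s+Z_t,
\end{equation}
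where $Z$ is the $\al$-stable process. It is also the narrow limit, as $\tau=t/n\to0$, of the splitting scheme that alternates transport along $-b$ during a time $\tau$ and convolution with $G_\tau$.

\emph{(iii)} For $k>0$ and $E=\{\mu(t)>k\}$,
\[
\dt\int(\mu-k)_+\leq k\int_E\divg b-\int_E\int_{E^c}(\mu(x)-\mu(y))\,\nu(x-y)\dd y\dd x.
\]
\end{lem}

\begin{proof}
Mollify the equation in $x$. The commutator with $\divg(b\,\cdot)$ tends to $0$ in $L^1$ by the lemma of DiPerna and Lions \cite[Lemma~II.1]{DL}; its norm is bounded by $C\|\nabla b\|_{L^\infty}\|w\|_{L^1}$ or by $C\|\nabla b\|_{L^2}\|w\|_{L^2}$. Cut-offs at infinity can be removed because $|b|\leq C\weight x$. Since $\Phi'(w)Lw\leq L\Phi(w)$ for convex $\Phi$, we obtain (i). With $\varphi=1$, this gives the uniqueness in (ii).

The splitting scheme gives the law of the solution of \eqref{eq:SDE} with $Z_s$ replaced by $Z_{\tau\lfloor s/\tau\rfloor}$, and its density is at most $e^{\Lambda(t)}\|\mu(0)\|_{L^\infty}$. These solutions converge almost surely to $X_t$, by the lemma of Gronwall or of Osgood. By It\^o's formula the law of $X_t$ solves the equation, which proves (ii).

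Finally, let $\Phi$ be smooth and convex, with $\Phi=0$ on $[0,k]$ and $\Phi'\leq1$. Mollification and Fatou's lemma give
\[
\dt\int\Phi(\mu)\leq\int(\mu\Phi'(\mu)-\Phi(\mu))\divg b-\frac12\iint(\mu(x)-\mu(y))\big(\Phi'(\mu(x))-\Phi'(\mu(y))\big)\nu(x-y).
\]
Letting $\Phi'$ increase to $\indic_{(k,\infty)}$ and using Fatou's lemma again, we get (iii).
\end{proof}

We will use the regularized kernel and the test function
\[
K^\eps(x):=x\max(\eps,|x|)^{-\beta},\qquad\psi(x):=\frac{|x|^2}{1+|x|^2}.
\]

\begin{lem}[Existence and compactness]\label{lem:exist}
Let $\kappa\geq0$, and work in the standard frame.

\emph{(i)} Every bounded probability density $\rho^\init$ generates a bounded solution that is global or blows up, and that is radial if $\rho^\init$ is. If $K$ is replaced by $K^\eps$, $\eps\leq1$, the solution is global. In all cases it is bounded by $2\|\rho^\init\|_{L^\infty}$ on a time interval independent of $\eps$.

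\emph{(ii)} Let $\beta<2$. A sequence of solutions that is tight at one time has a subsequence that converges narrowly, at every time, to a solution. This remains true for a sequence of solutions with kernels $K^{\eps}$, $\eps\to0$.
\end{lem}

\begin{proof}
(i) Solve the linear equation with the delayed drift $b[\rho((t-\tau)_+)]$. Since $\|\divg b[\mu]\|_{L^\infty}\leq C(1+\|\mu\|_{L^\infty})$, the density stays below $2\|\rho^\init\|_{L^\infty}$ during a time that depends only on this norm. There $|b|\leq C\weight x$, so that \eqref{eq:SDE} gives tightness and equicontinuity. If $\mu_n\to\mu$ narrowly with uniformly bounded densities, then $b[\mu_n]\to b[\mu]$ locally uniformly. We can thus let $\tau\to0$, and then iterate. For $K^\eps$ the divergence of the drift is bounded by a constant $C_\eps$, which excludes blow-up.

(ii) Let $\psi_R=\psi(\cdot/R)$ with $R\geq1$. As $|x||\nabla\psi_R|\leq2\psi_R$, we have $|S_{\psi_R}|\leq C(R^{-2}+\psi_R(x)+\psi_R(y))$. Hence
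\[
\Big|\dt\int\psi_R\,\rho\Big|\leq C\int\psi_R\,\rho+CR^{-\al},
\]
and tightness propagates in both directions of time. For $\varphi\in C_c^\infty$, the function $S_\varphi$ is bounded and continuous, and it changes by $O(\eps^{2-\beta})$ when $K$ is replaced by $K^\eps$. This gives equicontinuity in time and allows us to pass to the limit.
\end{proof}

The next estimate covers the three regimes at once. It uses the truncations $(\rho-k)_+$ of \cite{JL}, and a barrier that changes in finite time, in the spirit of \cite{Kis}.

\begin{prop}[$L^\infty$ estimate]\label{prop:smooth}
Let $\kappa=0$, and let $\rho$ be a bounded solution on $[0,T)$ for the kernel $K$ or $K^\eps$. With constants independent of $\rho$ and $\eps$,
\begin{align*}
\|\rho(t)\|_{L^\infty}&\leq C_\lambda\max(1,t^{-d/\al})&&\text{if }\beta<\al,\\
\|\rho(t)\|_{L^\infty}&\leq C_\lambda\,t^{-d/\al}&&\text{if }\beta=\al,\\
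\|\rho(t)\|_{L^\infty}&\leq C\,t^{-d/\al}&&\text{if }\beta>\al\text{ and }t\geq C_*\lambda^{\frac\al{\beta-\al}},
\end{align*}
where $C$ and $C_*$ do not depend on $\lambda$.
\end{prop}

\begin{proof}
Let $\vartheta=1-\beta/d$. The divergence $J$ of the kernel is a nonnegative measure with $\|J*\indic_E\|_{L^\infty}\leq C|E|^\vartheta$. We will only use that $0\leq\divg b\leq\lambda J*\rho$. Set
\[
u(t,k):=\int(\rho(t)-k)_+,\qquad V(t,k):=|\{\rho(t)>k\}|,\qquad p_*:=\frac d{d+\al-\beta}=\frac1{\vartheta+\al/d}.
\]

\step{1. Inequality on the level sets}
Let $E=\{\rho>k\}$. Writing $\rho=(\rho-k)_++\int_0^k\indic_{\rho>j}\dd j$, we find
\[
\int_EJ*\rho\leq CV^\vartheta u+CV\int_0^kV(j)^\vartheta\dd j.
\]
For $x\in E$ and $y\notin E$, we have $\rho(x)-\rho(y)\geq\rho(x)-k+\frac k2\indic_{\rho(y)\leq k/2}$. Moreover $\int_{A^c}\nu(x-y)\dd y\geq c|A|^{-\al/d}$ for every set $A$ and every $x$. By Lemma~\ref{lem:linear}(iii),
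\[
\partial_tu\leq-V^{-\al/d}u\,\big(c-C\lambda kV^{1/p_*}\big)-kV\Big(cV(k/2)^{-\al/d}-C\lambda\int_0^kV(j)^\vartheta\dd j\Big),
\]
where the right-hand side is $0$ if $V=0$. Fix $p>\max(1,p_*)$ with $p\vartheta<1$. It follows that there is $c_*>0$, independent of $\lambda$, with the following property. If for some $W>0$
\begin{equation}\label{eq:condW}
V(t,j)\leq W(k/j)^p\ \text{ for }0<j\leq k,\qquad\text{and}\qquad\lambda kW^{1/p_*}\leq c_*,
\end{equation}
then at the point $(t,k)$
\begin{equation}\label{eq:level}
\partial_tu\leq-c\,\big(V^{-\al/d}u+kVW^{-\al/d}\big).
\end{equation}
In any case $\partial_tu\leq\|\divg b\|_{L^\infty}$, because $kV\leq1$.

\step{2. A barrier}
If $\beta>\al$, let $q=p_*-1$ and assume that $\lambda\leq\lambda_*$, where $\lambda_*$ is a small constant. If $\beta\leq\al$, let $\lambda$ be arbitrary and let $q\in(0,\frac{p-1}2]$ be small, depending on $\lambda$. Put $n=\max(1,dq/\al)$ and $A(t)=(1-t/T_1)^n$. We claim that if $T_1$ is large enough, then
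\begin{equation}\label{eq:barrier}
u(t,k)<A(t)+k^{-q}\qquad\text{for all }k>0,\ t<\min(T,T_1).
\end{equation}
This holds for $t=0$, for $k\leq1$, and for $k\geq\|\rho(t)\|_{L^\infty}$. Suppose that it fails. Since $u$ is continuous in $k$ and $\partial_tu$ is locally bounded from above, there is a first time $t_0>0$ at which it fails, at some level $k\geq1$, and $u(t,k)\to A(t_0)+k^{-q}$ as $t\uparrow t_0$. For $t<t_0$ close to $t_0$ and all $j\leq k$, we get
\[
V(t,j)\leq\frac2j\big(u(t,j/2)-u(t,k)\big)\leq\frac2jk^{-q}\big((2k/j)^q-1+q\big)\leq C_1q\,k^{-1-q}(k/j)^p.
\]
Here we used $z^q-1\leq qz^q\ln z\leq\frac q{p-1-q}z^{p-1}$ for $z\geq1$, so that $C_1$ depends only on $d$, $\al$, $\beta$ and $p$.

Take $W=C_1qk^{-1-q}$. If $\beta>\al$, then $\lambda kW^{1/p_*}=\lambda(C_1q)^{1/p_*}$. If $\beta\leq\al$ and $C_1q\leq1$, then $\lambda kW^{1/p_*}\leq\lambda kW\leq\lambda C_1q$. In both cases \eqref{eq:condW} holds, by the choice of $\lambda_*$ or of $q$. Now $u(t_0,k)-u(t,k)\geq A(t_0)-A(t)$ for $t<t_0$, and \eqref{eq:level} with $V\leq W$ yields
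\[
-\frac n{T_1}A(t_0)^{1-\frac1n}=A'(t_0)\leq-c_q\,k^{\frac\al d}\big(A(t_0)+k^{-q}\big)\leq-c_q\,k^{\frac\al d-\frac qn}A(t_0)^{1-\frac1n}\leq-c_q\,A(t_0)^{1-\frac1n}.
\]
This is impossible for $T_1=2n/c_q$, and \eqref{eq:barrier} is proved. Since the initial time can be shifted, $u(t,k)\leq k^{-q}$ for all $t\geq T_1$ and $k>0$.

\step{3. Extinction of a level}
For $t\geq T_1$ we now have $V(t,j)\leq\frac2ju(t,j/2)\leq(2/j)^{1+q}$. Take $W=(2/k)^{1+q}$. Then $\lambda kW^{1/p_*}$ equals $2\lambda$ if $\beta>\al$, and tends to $0$ as $k\to\infty$ if $\beta\leq\al$. Hence \eqref{eq:condW} holds for some fixed $k$ and all $t\geq T_1$. At this level,
\[
\partial_tu\leq-c\,(V^{-\al/d}u+V)\leq-c\,u^{\frac d{d+\al}}.
\]
As $u\leq1$, there is $T_0$, independent of $\rho$, such that $\|\rho(t)\|_{L^\infty}\leq k$ for $t\geq T_0$.

\step{4. Scaling}
The function $R^d\rho(R^\al t,Rx)$ is a solution with $\lambda R^{\al-\beta}$ and $\eps/R$ in place of $\lambda$ and $\eps$. Take $R=(t/T_0)^{1/\al}$. Step~3 gives $\|\rho(t)\|_{L^\infty}\leq kR^{-d}$ in each of the following cases: $\beta<\al$ and $R\leq1$; $\beta=\al$; $\beta>\al$ and $\lambda R^{\al-\beta}\leq\lambda_*$. The proposition follows.
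\end{proof}

\subsection{Tightness and comparison.}

We measure the spread of a probability $\mu$ at scale $h$ by
\[
Y(\mu,h):=\min_{a\in\R^d}\int\psi\Big(\frac{x-a}h\Big)\mu(\mathrm dx).
\]
This quantity is invariant under translations, nonincreasing in $h$, and narrowly continuous in $\mu$. If $a_h$ is a minimizer, the ball $B(a_h,h)$ has mass at least $1-2Y(\mu,h)$. Two balls of mass larger than $1/2$ intersect. Therefore
\begin{equation}\label{eq:Ytail}
Y(\mu,h_0)<\tfrac14\quad\Longrightarrow\quad\mu(\{|x-a_{h_0}|\geq3h\})\leq2Y(\mu,h)\quad\text{for all }h\geq h_0.
\end{equation}

Let $\beta<2$, and let $Q(\mu):=\iint S_\psi\,\mu\otimes\mu$, computed with $\KK=K$. If $\int\nabla\psi\,\mu=0$, the cut-off $\chi$ disappears from this expression:
\begin{equation}\label{eq:Q}
Q(\mu)=\begin{cases}\iint\nabla\psi(x)\cdot(K(x-y)+K(y))\,\mu\otimes\mu&\text{if }\beta<1,\\[3pt]
\frac12\iint(\nabla\psi(x)-\nabla\psi(y))\cdot K(x-y)\,\mu\otimes\mu&\text{if }\beta\geq1.\end{cases}
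\end{equation}
Although $\psi$ is not convex, $Q$ is positive on concentrated measures.

\begin{lem}\label{lem:coercive}
Let $\beta<2$ and $\zeta(x):=|x|^2\weight x^{-4-\beta}$. There are $\eps_0\in(0,1)$ and $c>0$ such that $Q(\mu)\geq c\int\zeta\,\mu$ for every probability $\mu$ with $\int\psi\,\mu\leq\eps_0$ and $\int\nabla\psi\,\mu=0$.
\end{lem}

\begin{proof}
Note that $\nabla\psi(x)=2x\weight x^{-4}$. If $\beta<1$, then $\nabla K(z)\geq(1-\beta)|z|^{-\beta}\,\mathrm{Id}$, so that
\[
x\cdot(K(x-y)+K(y))\geq(1-\beta)|x|^2(|x|+|y|)^{-\beta}.
\]
The result follows since $\mu(B_1)\geq1-2\eps_0$.

Let $\beta\geq1$. Using $\int\nabla\psi\,\mu=0$ once more, we write $2Q(\mu)=\iint\tilde S\,\mu\otimes\mu$, with
\[
\tilde S(x,y):=(\nabla\psi(x)-\nabla\psi(y))\cdot K(x-y)+\nabla\psi(x)\cdot K^1(y)+\nabla\psi(y)\cdot K^1(x),
\]
where $K^1(x)=x\max(1,|x|)^{-\beta}$. By symmetry we assume that $|y|\leq|x|$.

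\bul \emph{Case $|x|\leq1/4$.} We have $\nabla^2\psi\geq\mathrm{Id}$ on $B_{1/4}$, so the first term is at least $|x-y|^{2-\beta}\geq2|x-y|^2$. The other two add up to $4\theta\,x\cdot y$ for some $\theta\in[\frac78,1]$. Hence $\tilde S\geq|x|^2+|y|^2\geq\zeta(x)+\zeta(y)$.

\bul \emph{Case $|x|>1/4$ and $|y|\leq|x|/2$.} We have $\nabla\psi(x)\cdot K(x-y)\geq c\,\zeta(x)$, and
\begin{align*}
|\nabla\psi(x)|\,|K^1(y)|&\leq C|x|\weight x^{-4}|y|\weight y^{-\beta}\leq C\sqrt{\zeta(x)\zeta(y)},\\
|\nabla\psi(y)|\,|K^1(x)-K(x-y)|&\leq C|\nabla\psi(y)|\big(\indic_{|x|\leq1}+|y|\weight x^{-\beta}\big)\leq C\sqrt{\zeta(x)\zeta(y)}+C\zeta(y).
\end{align*}
By Young's inequality, $\tilde S\geq\frac c2\zeta(x)-C\zeta(y)$.

\bul \emph{Case $|x|>1/4$ and $|y|>|x|/2$.} Here $|\nabla\psi(x)-\nabla\psi(y)|\leq C\weight x^{-4}|x-y|$. Since $\beta<2$, we get $|\tilde S|\leq C\zeta(x)$.

\smallskip
In all cases $\tilde S(x,y)\geq\zeta(x)\omega(y)+\zeta(y)\omega(x)$, where $\omega(x)=c-C\indic_{|x|\geq1/8}$ for suitable $c,C>0$. It remains to observe that $\int\omega\,\mu\geq c-65C\eps_0\geq c/2$ if $\eps_0$ is small.
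\end{proof}

\begin{prop}[Propagation of concentration]\label{prop:tight}
Let $\kappa=0$ and $\beta<2$, let $\rho$ be any solution on $[0,t]$, and let $h>0$. If $\beta=\al$, then
\[
Y(\rho(t),h)\leq C\big(Y(\rho(0),h)+th^{-\al}\big).
\]
If $m$ lies strictly between $\al$ and $\beta$, and $\hat h:=(h^m+mt)^{1/m}$, then
\begin{align*}
Y(\rho(t),h)&\leq C\big(Y(\rho(0),\hat h)+h^{m-\al}\big)&&\text{if }\beta<\al,\\
Y(\rho(t),h)&\leq C\big(Y(\rho(0),\hat h)+\hat h^{m-\al}\big)&&\text{if }\beta>\al.
\end{align*}
The constants depend only on $d$, $\al$, $\beta$, $\lambda$ and $m$.
\end{prop}

\begin{proof}
We work in the standard frame, where the integrals of test functions are $C^1$ in time. Suppose that $\beta\neq\al$. Let $h(s)$ solve $h'=-h^{1-m}$ with $h(0)=\hat h$, so that $h(t)=h$. The function $y(s):=Y(\rho(s),h(s))$ is continuous.

Fix $s$ with $y(s)\leq\eps_0$, let $a$ be a minimizer, and let $\mu$ be the image of $\rho(s)$ under $x\mapsto(x-a)/h(s)$. Then $\int\nabla\psi\,\mu=0$. Keeping $a$ fixed and using \eqref{eq:Q} and Lemma~\ref{lem:coercive}, we bound the upper right derivative of $y$ by
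\[
h^{-\al}\!\int I\psi\,\mu+h^{-m}\!\int z\cdot\nabla\psi\,\mu-\lambda h^{-\beta}Q(\mu)\leq Ch^{-\al}+\int\frac{\psi(z)}{\weight z^2}\big(2h^{-m}-c\lambda h^{-\beta}\weight z^{-\beta}\big)\mu(\mathrm dz),
\]
where $h$ stands for $h(s)$. Where the last integrand is positive, $\weight z^{-2}\leq\weight z^{-\beta}\leq Ch^{\beta-m}$. Hence $\tilde y:=\min(y,\eps_0)$ satisfies, at all times,
\[
\tilde y'\leq Ch^{-\al}+Ch^{\beta-2m}\tilde y.
\]
Since $y\leq\tilde y/\eps_0$, Gronwall's lemma gives
\[
y(t)\leq C\Big(y(0)+\int_h^{\hat h}r^{m-\al}\frac{\mathrm dr}r\Big)\exp\Big(C\int_h^{\hat h}r^{\beta-m}\frac{\mathrm dr}r\Big).
\]
This is the result if $\beta<\al$ and $h\geq1$, or if $\beta>\al$ and $\hat h\leq1$. In the other cases the result is trivial, as $Y\leq1$. If $\beta=\al$, we keep $h$ constant and obtain $\tilde y'\leq Ch^{-\al}$.
\end{proof}

Under \eqref{eq:H}, Propositions~\ref{prop:smooth} and \ref{prop:tight}, combined with \eqref{eq:selfsim} if $\beta=\al$, have the following consequences. Bounded solutions do not blow up. For each $\sigma\in(0,\al-\gamma)$, there are $C$ and $R(t)\to\infty$ such that every bounded solution on $[0,\infty)$ satisfies
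\begin{equation}\label{eq:absorb}
\|\rho(t)\|_{L^\infty}\leq C,\qquad Y(\rho(t),h)\leq C\big(Y(\rho(0),R(t))+h^{-\sigma}\big)\qquad\text{for }t,h\geq1.
\end{equation}

We now compare general solutions with radial ones. Let $E^*$ be the centred ball with the same volume as $E$, and let $f^*$ be the symmetric nonincreasing rearrangement of $f$. For nonnegative $f,g\in L^1\cap L^\infty$ we set
\[
\delta(f,g):=\sup_{|E|<\infty}\Big(\int_Ef-\int_{E^*}g\Big)=\sup_{r\geq0}\int_{B_r}(f^*-g),
\]
and we write $f\prec g$ if $\delta(f,g)=0$. The function $\delta$ is lower semicontinuous along narrowly converging sequences with uniformly bounded densities. If $\phi\geq0$ is radially nonincreasing and locally integrable, then so is $\phi*\indic_{E^*}$. The Riesz rearrangement inequality \cite[Theorem~3.7]{LL} and the layer cake formula give
\begin{equation}\label{eq:riesz}
\int_E\phi*f\leq\int(\phi*\indic_{E^*})f^*\leq\int_{E^*}\phi*g+\delta(f,g)\int_{E^*}\phi.
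\end{equation}
In the same way, if $f\prec g$ and $g=g^*$, then
\begin{equation}\label{eq:riesz2}
\|f\|_{L^2}\leq\|g\|_{L^2},\qquad\iint_{|x-y|<s}f\otimes f\leq\iint_{|x-y|<s}g\otimes g\quad\text{for all }s>0.
\end{equation}

\begin{prop}[Comparison]\label{prop:comp}
Assume \eqref{eq:H}. Let $\rho$ and $\bar\rho$ be bounded solutions, with $\bar\rho$ radial and in the standard frame. If $\rho(0)\prec\bar\rho(0)$, then $\rho(t)\prec\bar\rho(t)$ for all $t\geq0$.
\end{prop}

\begin{proof}
We work on a bounded time interval. Let $b$ and $\bar b$ be the two drifts, $\delta(s):=\delta(\rho(s),\bar\rho(s))$ and $\vartheta=1-\beta/d$. Let $\Gamma(s,v)$ be the integral of $\divg\bar b(s)$ over the centred ball of volume $v$. This function is Lipschitz in $v$. Since $\divg b=\kappa d+\lambda(d-\beta)|x|^{-\beta}*\rho$, inequality \eqref{eq:riesz} gives
\[
\int_E\divg b(s)\leq\Gamma(s,|E|)+C\delta(s)|E|^\vartheta.
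\]
Let $\mu$ and $\bar\mu$ be the splitting approximations of Lemma~\ref{lem:linear}(ii) for the given fields $b$ and $\bar b$. By \eqref{eq:riesz}, a convolution step does not increase $\delta(\mu,\bar\mu)$.

Consider a transport step on $[s_0,s_1]$ and a set $E$. Let $v(s)$ be the volume at time $s$ of the set that the flow of $-b$ carries to $E$ at time $s_1$. Define $\bar v(s)$ in the same way from $\bar b$ and $E^*$; the corresponding sets are centred balls. Both volumes are comparable to $|E|$, and
\[
-v'\leq\Gamma(s,v)+C\delta(s)|E|^\vartheta,\qquad-\bar v'=\Gamma(s,\bar v),\qquad v(s_1)=\bar v(s_1).
\]
Hence $v(s_0)\leq\bar v(s_0)+C|E|^\vartheta\int_{s_0}^{s_1}\delta$. The function $\Theta(v):=\sup_{|A|=v}\int_A\mu(s_0)$ is nondecreasing and concave, with slope at most $C\min(1,1/v)\leq Cv^{-\vartheta}$. Therefore
\[
\int_E\mu(s_1)\leq\Theta(v(s_0))\leq\Theta(\bar v(s_0))+C\int_{s_0}^{s_1}\delta\leq\int_{E^*}\bar\mu(s_1)+\delta(\mu(s_0),\bar\mu(s_0))+C\int_{s_0}^{s_1}\delta.
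\]
Summing over the steps and passing to the limit, we obtain $\delta(t)\leq C\int_0^t\delta$. Thus $\delta=0$.
\end{proof}

\begin{prop}[The profile]\label{prop:U}
Assume \eqref{eq:H}. There are bounded, radially nonincreasing probability densities $\bar\rho(t)$, $t\geq1$, and $U$ with the following properties. The density $U$ is a stationary solution in the standard frame, and $\int_{|x|\geq r}U\leq C_\sigma r^{-\sigma}$ for all $\sigma\in(0,\al-\gamma)$. We have $\bar\rho(t)\to U$ in $L^1\cap L^2$. Every bounded solution on $[t_0,\infty)$ satisfies $\rho(t_0+t)\prec\bar\rho(t)$ for $t\geq1$.
\end{prop}

\begin{proof}
Let $\bar\rho_n$ be a radial solution in the standard frame, issued from the uniform density on $B_{1/n}$. By Lemma~\ref{lem:exist}, a subsequence converges to a radial solution $\bar\rho$. By \eqref{eq:absorb}, $\|\bar\rho(t)\|_{L^\infty}\leq C$ and $Y(\bar\rho(t),h)\leq Ch^{-\sigma}$ for $t\geq1$.

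If $\rho$ is a bounded solution, then $\rho(t_0)\prec\bar\rho_n(0)$ for large $n$. Proposition~\ref{prop:comp} then gives $\rho(t_0+t)\prec\bar\rho(t)$. Applying this to the $\bar\rho_n$ themselves and passing to the limit, we get $\bar\rho(s+t)\prec\bar\rho(t)$ for $s\geq0$.

The case $s=0$ shows that $\bar\rho(t)$ is radially nonincreasing. In particular the minimum defining $Y(\bar\rho(t),h)$ is attained at $a=0$, so that $\int_{|x|\geq r}\bar\rho(t)\leq Cr^{-\sigma}$. The case $s>0$ shows that $\int_{B_r}\bar\rho(t)$ is nonincreasing in $t$. Hence $\bar\rho(t)$ converges narrowly to some $U$. These functions are radially monotone, bounded and tight, so they converge almost everywhere and in $L^1\cap L^2$. Lemma~\ref{lem:exist}(ii), applied to $\bar\rho(n+\cdot)$, shows that $U$ is stationary.
\end{proof}

Since $U$ is radially nonincreasing, $U(x)\leq C|x|^{-d}\int_{|y|\geq|x|/2}U$, and $|DU|$ is a rotation invariant measure. An integration by parts in the radial variable gives
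\begin{equation}\label{eq:DU}
U(x)\leq C|x|^{-d-\sigma},\qquad\int_{|x|\geq r}|x|\dd|DU|\leq Cr^{-\sigma},\qquad\int|x|\dd|DU|=d.
\end{equation}
Treating separately $|x|\leq2|a|$ and $|x|>2|a|$, we deduce that for all $a\in\R^d$
\begin{equation}\label{eq:shift}
\int|x|\,|U(x-a)-U(x)|\dd x\leq(4+2d)|a|,\qquad\int x\,(U(x-a)-U(x))\dd x=a.
\end{equation}
The last identity is obtained by inserting $\chi(x/R)$, changing variables and letting $R\to\infty$.

\subsection{Tails of entire solutions.}

In this subsection $\rho$ is as in Theorem~\ref{thm:liouville}. We fix $\sigma$ such that
\begin{equation}\label{eq:sigma}
0<\sigma<\min(1,\al-\gamma),\qquad\text{and}\qquad\sigma>(\al-\beta)\frac{\beta-1}{\al-1}\quad\text{if }\gamma>1.
\end{equation}
We apply \eqref{eq:absorb} and Proposition~\ref{prop:U} from an initial time that tends to $-\infty$. By the tightness assumption and \eqref{eq:Ytail}, there are points $a(t)$ such that for all $t\in\R$ and $r>0$,
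\begin{equation}\label{eq:entire}
\|\rho(t)\|_{L^\infty}\leq C_0,\qquad\rho(t)\prec U,\qquad\int_{|x-a(t)|\geq r}\rho(t)\leq Cr^{-\sigma}.
\end{equation}
We call \emph{centres} any points $a(t)$ for which the last bound holds with some $C$. No regularity in $t$ is required. A bounded modification of centres gives centres.

For $\beta>1$ the kernel is singular, so a small cluster far from the core could attract its neighbours more strongly than the core does. The next lemma excludes this.

\begin{lem}\label{lem:near}
If $\beta>1$, then for any centres, as $r\to\infty$,
\[
\sup_{t,x}\int_{|y-a(t)|\geq r}|x-y|^{1-\beta}\rho(t,y)\dd y=o(r^{1-\gamma}).
\]
\end{lem}

\begin{proof}
With $\theta=(\beta-1)/d$, we have the elementary inequality
\begin{equation}\label{eq:interp}
\big\||x|^{1-\beta}*f\big\|_{L^\infty}\leq C\|f\|_{L^\infty}^\theta\|f\|_{L^1}^{1-\theta}.
\end{equation}
This settles the case $\gamma=0$. Assume now that $1<\beta=\gamma<\al$, and use the natural frame. Let
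\[
N(r):=\sup_t\|\rho(t)\|_{L^\infty(|x-a(t)|\geq r)},\qquad\eta:=\frac{\beta-1}{\al-1},\qquad q:=\sigma+d\eta.
\]
By \eqref{eq:sigma},
\begin{equation}\label{eq:expo}
q\theta+\sigma(1-\theta)=\sigma+(\beta-1)\eta>\beta-1.
\end{equation}
In view of \eqref{eq:interp}, it is enough to prove that $N(r)\leq Cr^{-q}$.

If $|\nabla\varphi|\leq A/r$ and $|\nabla^2\varphi|\leq A/r^2$, symmetrization gives
\begin{equation}\label{eq:bilin}
\Big|\int\nabla\varphi\cdot b\,\rho\Big|\leq CAr^{-\beta}.
\end{equation}
For $\varphi=\chi(32(\cdot-a(t))/r)$ and $r\geq1$, it follows that $|\frac{\mathrm d}{\mathrm ds}\int\varphi\,\rho(s)|\leq Cr^{-\beta}$. Hence there is $c_1\in(0,1)$ such that, for large $r$ and $|t-s|\leq c_1r^\beta$, both balls $B(a(t),r/16)$ and $B(a(s),r/16)$ carry more than half of $\rho(s)$. In particular $|a(t)-a(s)|\leq r/8$.

Let $\tau=\ell^\al\leq c_1r^\beta$, so that $\ell\leq r$. For $|x-a(t)|\geq r$ we use Duhamel's formula
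\[
\rho(t)=G_\tau*\rho(t-\tau)+\int_0^\tau\nabla G_s*(b\rho)(t-s)\dd s,
\]
which holds because $\al>1$ and $b\rho$ is bounded. We split $G_s$ into $\chi(8\,\cdot/r)G_s$ and a remainder. By \eqref{eq:heat} and \eqref{eq:bilin}, the remainder contributes at most
\[
C\tau r^{-d-\al}(1+\tau r^{-\beta})\leq Cr^{\beta-\al-d}\leq Cr^{-\sigma}\ell^{-d}.
\]
The first part only involves points at distance at least $r/2$ from $a(t-s)$, and its gradient has $L^1$ norm at most $Cs^{-1/\al}$. At such points, by \eqref{eq:interp},
\[
|b|\leq B(r):=Cr^{1-\beta}+CN(r/4)^\theta r^{-\sigma(1-\theta)}.
\]
We obtain, for large $r$,
\begin{equation}\label{eq:Nrec}
N(r)\leq Cr^{-\sigma}\ell^{-d}+C\ell^{\al-1}B(r)N(r/2).
\end{equation}

We prove that $N(r)\leq C_0(r_0/r)^q$ by induction on dyadic intervals, where $r_0\geq1$ is large. This is trivial for $r\leq r_0$. Let $r>r_0$, and assume the bound at $r/2$ and $r/4$. By \eqref{eq:expo}, $B(r)\leq C(r_0/r)^{\beta-1}$. Choose $\ell=\ell_0(r/r_0)^\eta$ with $\ell_0^\al\leq c_1$, which is allowed since $\al\eta\leq\beta$. Then \eqref{eq:Nrec} gives
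\[
N(r)\leq C\big(r_0^{-\sigma}\ell_0^{-d}+\ell_0^{\al-1}\big)(r_0/r)^q,
\]
with $C$ independent of $r_0$ and $\ell_0$. We close the induction by taking $\ell_0$ small and then $r_0$ large.
\end{proof}

Given centres $a$, we define
\[
w^a(t):=\rho(t,a(t)+\cdot)-U,\qquad F(r):=\sup_{t\in\R}\int_{|x|\geq r}|w^a(t)|.
\]
We know that $F(r)\leq Cr^{-\sigma}$. The key point is that such a bound improves itself.

\begin{lem}\label{lem:improve}
Assume that $F(r)\leq Cr^{-\theta}$, where either $\theta\in(0,1)$, or $\theta\in(1,2)$ and $\int x\,w^a(t)=0$ for all $t$. Then $F(r)\leq C'r^{-\theta-\sigma}$.
\end{lem}

\begin{proof}
We will show that for large $r$,
\begin{equation}\label{eq:Frec}
F(7r)\leq F(12r)+Cr^{-\theta-\sigma}.
\end{equation}
Since $F$ vanishes at infinity, the lemma follows by summing a geometric series. We put $\eps=r^{-\sigma}$ and $\eta=r^{-\theta}$. All the constants below are independent of $r$ and of time.

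\step{1. Rescaling}
We replace $\rho$, $U$ and $a$ by $r^d\rho(r^\gamma t,rx)$, $r^dU(rx)$ and $a(r^\gamma t)/r$, and keep the same names. The diffusion becomes $\eps'I$, where $\eps'=r^{\gamma-\al}\leq\eps$. The kernel becomes $\KK=\kappa x+\lambda r^{\gamma-\beta}K$, and we define $\KK_0$, $\KK_c$, $b[\cdot]$ and $S_\varphi$ from this new kernel. Uniformly in $r\geq1$, the derivatives of $\KK_c$ of each positive order are bounded, and $|\nabla^j\KK_0(z)|\leq C|z|^{1-\beta-j}\indic_{B_2}(z)$ for $j\leq2$. The drift of $U$ is $b[U]$, because these two fields have the same gradient and vanish at the origin. Estimate \eqref{eq:shift} is unchanged, and \eqref{eq:DU} gives
\begin{equation}\label{eq:Ur}
\int\min(1,|x|^2)\,U+\sup_{|x|\geq1}U+\int_{|x|\geq1}|x|\dd|DU|\leq C\eps.
\end{equation}

Let $\Phi(x):=x\chi(x)$ and
\[
\|w\|_*:=\int\min(1,|x|^2)|w|+\Big|\int\Phi\,w\Big|.
\]
The hypothesis implies that $\|w^a(t)\|_*\leq C\eta$. Indeed, the first term is at most $2r^{-2}\int_0^rsF(s)\dd s$. The second is at most $r^{-1}\int_0^{2r}F$ if $\theta<1$, and it equals $|\int x(1-\chi)w^a|$ if $\theta>1$. By subtracting $\varphi(0)+\nabla\varphi(0)\cdot\Phi$ from $\varphi$, we also see that
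\begin{equation}\label{eq:pair}
\int w=0\quad\Longrightarrow\quad\Big|\int\varphi\,w\Big|\leq C\big(\|\varphi\|_{L^\infty}+\|\varphi\|_{C^2(B_{1/2})}\big)\|w\|_*.
\end{equation}

By \eqref{eq:H}, there is $c_0>0$ such that $\KK(x)\cdot x\geq2c_0|x|$ for $5\leq|x|\leq13$. Fix any $t_0\in\R$, and let $t_1=t_0+7/c_0$. We use the standard frame in which $a(t_0)=0$, and we set $w(t):=\rho(t)-U$ and $b=b[\rho]$. Then
\begin{equation}\label{eq:w}
\partial_tw=\eps'Iw+\divg(bw)+\divg(U\,b[w]),\qquad w(t_0)=w^a(t_0).
\end{equation}

\step{2. Motion of the core}
We claim that
\begin{equation}\label{eq:core}
|a(t)|+\|w(t)\|_*\leq C\eta\qquad\text{for }t\in[t_0,t_1].
\end{equation}
Let $P(t):=\int\Phi\,w(t)=\int\Phi\,\rho(t)$. For each component $\Phi_i$,
\[
P_i'=\eps'\int I\Phi_i\,w-\iint S_{\Phi_i}(x,y)\,w(x)\,(\rho+U)(y)\dd x\dd y.
\]
The function $S_{\Phi_i}(\cdot,y)$ is bounded in $L^\infty$ and in $C^2(B_{1/2})$, uniformly in $y$. Indeed, $\nabla\Phi_i$ is constant on $B_1$, so for $x\in B_{1/2}$ the term containing $\KK_0$ vanishes unless $|y|\geq1$. By \eqref{eq:pair}, $|P'|\leq C\|w\|_*$.

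Consider the continuous function $y(t):=\int\min(1,|x|^2)\rho(t)$, which is at most $\|w(t)\|_*+C\eps$. Suppose that $y(t)\leq1/32$. Then $B_{1/4}$ carries at least half of the mass, and $B(a(t),1/4)$ carries more than half for large $r$. Thus $|a(t)|\leq1/2$. By \eqref{eq:pair} and \eqref{eq:Ur},
\[
P=\int\Phi(x+a)\,w^a+\int(\Phi(x+a)-\Phi(x))\,U=O(\eta)+a+O(\eps|a|),
\]
so that $|a|\leq2|P|+C\eta$. Moreover $w=w^a(\cdot-a)+U(\cdot-a)-U$, and \eqref{eq:shift} gives
\[
\|w\|_*\leq|P|+2\|w^a\|_*+4|a|^2+C|a|\leq C(|P|+\eta).
\]
Since $|P(t_0)|\leq C\eta$, Gronwall's lemma proves \eqref{eq:core} as long as $y\leq1/32$. On this interval $y\leq C(\eta+\eps)<1/32$ for large $r$. By continuity, \eqref{eq:core} holds up to $t_1$.

\step{3. The drift points inwards}
For $5\leq|x|\leq13$ and $t\in[t_0,t_1]$,
\[
b(t,x)-\KK(x)=\KK_0*\rho(x)+\int\big(\KK_c(x-y)+\KK_c(y)-\KK_c(x)\big)\rho(y)\dd y.
\]
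The last integrand is bounded by $C\min(1,|y|)\rho(y)$, so the integral is $O(\sqrt{\eta+\eps})$. The term $\KK_0*\rho(x)$ only involves points $y$ with $|y-a(t)|\geq1$. It is $O(\eps)$ if $\beta\leq1$. If $\beta>1$, it is at most $C\eps$ plus $\lambda r^{\gamma-1}$ times the quantity in Lemma~\ref{lem:near}, and it tends to $0$ as well. Hence, for large $r$,
\begin{equation}\label{eq:inward}
b(t,x)\cdot x\geq c_0|x|\qquad\text{for }5\leq|x|\leq13,\ t\in[t_0,t_1].
\end{equation}

\step{4. The sources are small}
Write $I=I_1+I_2$, with jump kernels $\chi\nu$ and $\nu_2:=(1-\chi)\nu$. Then \eqref{eq:w} reads
\[
\partial_tw=\eps'I_1w+\divg(bw)+\Sigma,\qquad\Sigma:=\eps'\big(\nu_2*w-\|\nu_2\|_{L^1}w\big)+b[w]\cdot DU+U\divg b[w].
\]
We claim that
\begin{equation}\label{eq:source}
|\Sigma|(\{|x|\geq5\})\leq C\eps\|w\|_*.
\end{equation}
Since $\nu_2\in W^{2,1}$, duality and \eqref{eq:pair} give $\|\nu_2*w\|_{L^1}\leq C\|w\|_*$. This takes care of the first term.

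Next, $b[w]=v+\KK_0*w$, where $v(x)=\int(\KK_c(x-y)+\KK_c(y))w(y)\dd y$. By \eqref{eq:pair}, $|v(x)|\leq C|x|\,\|w\|_*$ and $|\divg v(x)|\leq C\|w\|_*$ for $|x|\geq5$. The contribution of $v$ is thus controlled by \eqref{eq:Ur}.

Finally, on $\{|x|\geq5\}$ the field $\KK_0*w$ only depends on $w\indic_{|y|\geq3}$, whose $L^1$ norm is at most $\|w\|_*$. As $\beta<2\leq d$, we have $\nabla\KK_0\in L^1$, and the average of $|\KK_0(\cdot-y)|$ over a centred sphere of radius at least $5$ is bounded uniformly in $y$. Since $|DU|$ is rotation invariant, \eqref{eq:Ur} yields
\[
\int_{|x|\geq5}U\,|\divg\KK_0*w|+\int_{|x|\geq5}|\KK_0*w|\dd|DU|\leq C\eps\|w\|_*.
\]
This proves \eqref{eq:source}.

\step{5. Conclusion}
Let $\Psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
\[
\varphi(t,x):=\Psi\big(|x|-12+c_0(t-t_0)\big).
\]
On $[t_0,t_1]$, this function vanishes on $B_5$, and $\partial_t\varphi-b\cdot\nabla\varphi\leq0$ by \eqref{eq:inward}. The function $I_1\varphi$ is bounded and vanishes on $B_3$. Lemma~\ref{lem:linear}(i), \eqref{eq:source} and \eqref{eq:core} give
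\[
\int_{|x|\geq6}|w(t_1)|\leq\int_{|x|\geq12}|w^a(t_0)|+C\eps\eta.
\]
Moreover, by \eqref{eq:Ur} and \eqref{eq:core},
\[
\int_{|x|\geq7}|w^a(t_1)|\leq\int_{|x|\geq6}|w(t_1)|+|a(t_1)|\,|DU|(\{|x|\geq5\})\leq\int_{|x|\geq6}|w(t_1)|+C\eps\eta.
\]
Since $t_1$ is arbitrary, this is \eqref{eq:Frec} in the original variables.
\end{proof}

\begin{prop}[Universality of the tail]\label{prop:tail}
There are centres such that $\int x\,w^a(t)=0$ for all $t$, and $F(r)\leq Cr^{-2-\sigma/2}$.
\end{prop}

\begin{proof}
Since $F\leq2$, the exponent in a bound on $F$ can always be lowered. Starting from $\theta=\sigma$, finitely many applications of Lemma~\ref{lem:improve} give the exponent $1-\sigma/2$, and then $1+\sigma/2$. Hence $a_1(t):=\int x\,w^a(t)$ is well defined and bounded. We replace $a$ by $a+a_1$. By \eqref{eq:shift}, the new $w^a$ has zero first moment. By \eqref{eq:DU}, we still have $F(r)\leq Cr^{-1-\sigma/2}$. Finitely many further applications of Lemma~\ref{lem:improve} give the exponent $2-\sigma/2$, and then $2+\sigma/2$.
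\end{proof}

\subsection{Relative variance and convergence.}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
We take the centres of Proposition~\ref{prop:tail}, and write $f(t)=\rho(t,a(t)+\cdot)$ and $w=f-U$. The family $f(t)$ is tight, and $\int_{|x|\geq r}|x|^2|w(t)|\to0$ as $r\to\infty$, uniformly in $t$. Since $w$ has zero mass and zero first moment, any smooth $\varphi$ with bounded Hessian satisfies
\begin{equation}\label{eq:taylor}
\int\varphi\,w=\int\!\!\int_0^1(1-s)\,\nabla^2\varphi(sx)(x,x)\dd s\;w(x)\dd x.
\end{equation}

\step{1. The relative variance}
Let $g(z):=z\cdot\KK(z)=\kappa|z|^2+\lambda|z|^{2-\beta}$. For $R\geq2$, let $\phi_R$ and $g_R$ be the bounded radial functions that vanish at $0$ and have radial derivatives
\[
\phi_R'(s)=2s\,\chi(s/R),\qquad g_R'(s)=g'(s)\,\chi(s/R).
\]
We set
\[
H_R(t):=\iint\phi_R(x-y)(f^{\otimes2}-U^{\otimes2}),\qquad D_R(t):=\iint g_R(x-y)(f^{\otimes2}-U^{\otimes2}).
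\]
These quantities do not change if $f$ is replaced by $\rho$. By \eqref{eq:entire} and \eqref{eq:riesz2}, the function $\mathfrak m(s):=\iint_{|x-y|<s}(U^{\otimes2}-f^{\otimes2})$ is nonnegative. We have $H_R=\int_0^\infty\phi_R'\,\mathfrak m$ and $D_R=\int_0^\infty g_R'\,\mathfrak m$. As $g'(s)\geq\lambda(2-\beta)s^{1-\beta}$, it follows that
\begin{equation}\label{eq:DH}
D_R\geq c(R_0)\,H_{R_0}\geq0\qquad\text{for }R\geq R_0,\quad\text{with }c(R_0)>0.
\end{equation}
On the other hand, $H_R=\iint\phi_R(x-y)\,w(x)\,(f+U)(y)$. The Hessian of $\phi_R$ is bounded uniformly in $R$ and equals $2\,\mathrm{Id}$ on $B_R$. By \eqref{eq:taylor},
\begin{equation}\label{eq:Hlim}
H_R(t)\longrightarrow H(t):=2\int|x|^2w(t)\qquad\text{as }R\to\infty,\text{ uniformly in }t.
\end{equation}
The function $H$ is bounded and nonnegative.

\step{2. Justification of \eqref{eq:formal}}
For odd vector fields $A$ and $B$, define
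\[
T_{A,B}(x_1,x_2,x_3):=\sum_{(i,j,k)}A(x_i-x_j)\cdot B(x_i-x_k)=\sum_{i<j}A(x_i-x_j)\cdot\big(B(x_i-x_k)-B(x_j-x_k)\big).
\]
The first sum runs over the permutations of $(1,2,3)$, and in the second $k$ is the remaining index. The first expression shows that $T_{A,B}=T_{B,A}$. Let $A=\nabla\phi_R$. It\^o's formula for two independent copies of \eqref{eq:SDE}, applied to $\rho$ and to $U$, gives
\begin{equation}\label{eq:HR}
H_R'=2\iint I\phi_R(x-y)(f^{\otimes2}-U^{\otimes2})-\frac13\iiint T_{A,\KK}\,(f^{\otimes3}-U^{\otimes3}).
\end{equation}
Since $|\nabla^2I\phi_R|\leq CR^{-\al}$, the first term is $O(R^{-\al})$ by \eqref{eq:taylor}. For the second term we write
\[
T_{A,\KK}=2\sum_{i<j}g_R(x_i-x_j)+E_R^0+E_R^c,
\]
where
\[
E_R^0:=T_{\KK_0,A}-2\sum_{i<j}(\chi g)(x_i-x_j),\qquad E_R^c:=T_{\KK_c,A}-2\sum_{i<j}(g_R-\chi g)(x_i-x_j).
\]
For fixed $R$ these functions are bounded. Both vanish when all the distances $|x_i-x_j|$ are smaller than $R$, because $A(z)=2z$ on $B_R$. The function $E_R^0$ is bounded uniformly in $R$, since $A$ is uniformly Lipschitz and $|z||\KK_0(z)|\leq C$.

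We claim that $\nabla^2E_R^c$ is bounded uniformly in $R$. This is clear for $g_R-\chi g$. For $T_{A,B}$ with $B=\KK_c$, we use that
\[
|\nabla A(z)|+|\nabla B(z)|+|z|\big(|\nabla^2A(z)|+|\nabla^2B(z)|\big)\leq C.
\]
The terms with one derivative on each factor are bounded. By the second expression of $T_{A,B}$, those with two derivatives on $A$ are bounded by
\[
C\sum_{i<j}|\nabla^2A(x_i-x_j)|\,|B(x_i-x_k)-B(x_j-x_k)|\leq C.
\]
Those with two derivatives on $B$ are treated in the same way, using $T_{B,A}$. This proves the claim.

Now write $f^{\otimes3}-U^{\otimes3}=w\otimes f\otimes f+U\otimes w\otimes f+U\otimes U\otimes w$. For $E_R^c$ we apply \eqref{eq:taylor} in the variable that carries $w$. By dominated convergence, the integral of $E_R^0+E_R^c$ against $f^{\otimes3}-U^{\otimes3}$ tends to $0$ as $R\to\infty$, and it is bounded uniformly in $t$ and $R$. Thus \eqref{eq:HR} gives, for $t_1<t_2$,
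\[
H(t_2)+2\lim_{R\to\infty}\int_{t_1}^{t_2}D_R(t)\dd t=H(t_1).
\]

\step{3. Rigidity}
By \eqref{eq:DH}, $H$ is nonincreasing, and $\int_\R H_{R_0}(t)\dd t<\infty$ for every $R_0$. Hence $\liminf_{t\to-\infty}H_{R_0}(t)=0$, and
\[
\lim_{t\to-\infty}H(t)\leq\sup_t|H(t)-H_{R_0}(t)|.
\]
The right-hand side tends to $0$ as $R_0\to\infty$, by \eqref{eq:Hlim}. Therefore $H=0$, that is,
\[
\int_0^\infty s\int_{B_s}(U-f)\dd s=0.
\]
Since $f\prec U$, the inner integral is nonnegative, so it vanishes for every $s$. The layer cake formula then gives $\int fU=\int U^2$. Together with \eqref{eq:riesz2}, this yields $\|f-U\|_{L^2}^2=\|f\|_{L^2}^2-\|U\|_{L^2}^2\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Blow-up is excluded by Proposition~\ref{prop:smooth}. Let $\rho$ be a bounded solution on $[0,\infty)$ in the setting \eqref{eq:H}, and let $t_n\to\infty$. By \eqref{eq:absorb},
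\[
\limsup_{t\to\infty}Y(\rho(t),h)\leq Ch^{-\sigma}\qquad\text{for all }h\geq1.
\]
By \eqref{eq:Ytail}, there are points $a_n$ such that $\rho(t_n,a_n+\cdot)$ is tight. We put $\rho(t_n+\cdot)$ in the standard frame that has this value at time $0$. By Lemma~\ref{lem:exist}(ii), a subsequence converges to a bounded solution $\rho_\infty$ defined on $\R$, and $Y(\rho_\infty(t),h)\leq Ch^{-\sigma}$ for all $t$. By \eqref{eq:Ytail} again, Theorem~\ref{thm:liouville} applies to $\rho_\infty$. After adding a constant vector to $a_n$, we conclude that $\rho(t_n,a_n+\cdot)$ converges to $U$ narrowly, hence weakly in $L^2$.

By Proposition~\ref{prop:U} and \eqref{eq:riesz2}, $\|\rho(t_n)\|_{L^2}\leq\|\bar\rho(t_n)\|_{L^2}\to\|U\|_{L^2}$. The convergence is therefore strong in $L^2$, and in $L^1$ by tightness. Since $(t_n)$ was arbitrary,
\[
\lim_{t\to\infty}\,\inf_{a\in\R^d}\|\rho(t,a+\cdot)-U\|_{L^1}=0.
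\]
The $L^\infty$ bound extends this to all $p<\infty$. If $\beta=\al$, we return to the original variables through \eqref{eq:selfsim}, and replace $1+t$ by $t$ using the continuity of dilations in $L^p$. Applying the convergence to a stationary or self-similar solution gives the uniqueness statements.

It remains to remove the translation when $\beta=\al\geq1$, in the natural frame. There $\|K*\rho(t)\|_{L^\infty}\leq Ct^{1/\al-1}$ by \eqref{eq:interp}, so \eqref{eq:SDE} shows that the functions $f(\tau)$ of \eqref{eq:selfsim} are tight. Their drift is $y/\al+\lambda K*f$. If $\tau_n\to\infty$, a subsequence of $f(\tau_n+\cdot)$ converges to a solution of the same equation on $\R$. By the above, this limit is $U(\cdot-z(\tau))$ for some bounded function $z$. Since $U$ is stationary, for all $\varphi\in C_c^\infty$,
\[
\frac{\mathrm d}{\mathrm d\tau}\int\varphi\,U(\cdot-z)=-\frac z\al\cdot\int\nabla\varphi\,U(\cdot-z).
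\]
Taking $\varphi=y_i\,\chi(y/R)$ and letting $R\to\infty$, we find $z'=-z/\al$ by \eqref{eq:shift}. As $z$ is bounded on $\R$, it vanishes. Hence $f(\tau)\to U$.
\end{proof}

\section{Proof of Theorem~\ref{thm:agg} and Theorem~\ref{thm:collapse}}\label{sec:agg}

In this section $\beta>\al$ and $\kappa=0$. We keep the normalization $M_0=1$.

\begin{proof}[Proof of Theorem~\ref{thm:agg}]
Estimate \eqref{eq:eventual} is contained in Proposition~\ref{prop:smooth}. Let $\rho$ be global, and let $X$ be given by \eqref{eq:SDE}.

\step{1. Convergence in law}
If $\beta\geq1$, we use the natural frame. By \eqref{eq:interp} and \eqref{eq:eventual}, $\|b(t)\|_{L^\infty}\leq Ct^{(1-\beta)/\al}=o(t^{1/\al-1})$. Hence $|X_t-X_0-Z_t|=o(t^{1/\al})$.

If $\beta<1$, we translate along a solution of $z'=-b(t,z)$, so that $b(t,0)=0$. The kernel is H\"older continuous of order $1-\beta$, and thus $|b(t,x)|\leq C|x|^{1-\beta}$. By Young's inequality, $X_t^*:=\sup_{s\leq t}|X_s|$ satisfies
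\[
X_t^*\leq2|X_0|+2\sup_{s\leq t}|Z_s|+Ct^{1/\beta}.
\]
The variables $t^{-1/\al}X_t^*$, $t\geq1$, are therefore tight, and
\[
t^{-1/\al}|X_t-X_0-Z_t|\leq Ct^{1-\beta/\al}\big(t^{-1/\al}X_t^*\big)^{1-\beta}\longrightarrow0\quad\text{in probability.}
\]
In both cases, the density $f_t:=t^{d/\al}\rho(t,t^{1/\al}\,\cdot)$ of $t^{-1/\al}X_t$ converges narrowly to $G_1$.

\step{2. Strong convergence}
For $t\geq T_*$ we have $\|\divg b(t)\|_{L^\infty}\leq C\|\rho(t)\|_{L^\infty}^{\beta/d}\leq Ct^{-\beta/\al}$. Hence $\Lambda_{t_0}:=\int_{t_0}^\infty\|\divg b\|_{L^\infty}$ tends to $0$ as $t_0\to\infty$. We claim that
\[
\rho(t)\prec e^{\Lambda_{t_0}}G_{t-t_0}\qquad\text{for }t>t_0.
\]
Indeed, run the splitting scheme from time $t_0$. A transport step on $[s_0,s_1]$ changes volumes by a factor at most $A=\exp\int_{s_0}^{s_1}\|\divg b\|_{L^\infty}$. By concavity, it multiplies $v\mapsto\sup_{|E|=v}\int_E\mu$ by at most $A$. A convolution step gives $G_\tau*\mu\prec G_\tau$ for any probability $\mu$, and by \eqref{eq:riesz} it turns $\mu\prec g$ into $G_\tau*\mu\prec G_\tau*g$. The claim follows by induction and by passing to the limit.

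By \eqref{eq:riesz2}, $\limsup_{t\to\infty}\|f_t\|_{L^2}\leq e^{\Lambda_{t_0}}\|G_1\|_{L^2}$ for every $t_0$. Thus $f_t\to G_1$ strongly in $L^2$. Tightness and \eqref{eq:eventual} give \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
If $\rho(0)$ is supported in a ball of radius $\ell$, then $Y(\rho(0),\hat h)\leq\ell^2\hat h^{-2}$. We let $h\to0$ in Proposition~\ref{prop:tight}. Then $\hat h\to(mt)^{1/m}$, and
\[
\lim_{h\to0}Y(\rho(t),h)\leq C\big(\ell^2t^{-2/m}+t^{1-\al/m}\big).
\]
For any probability $\mu$,
\[
(1+h)\,Y(\mu,h)\geq1-\sup_a\mu\big(B(a,\sqrt h)\big),
\]
and the supremum tends to $\max_a\mu(\{a\})$ as $h\to0$. This proves the first assertion.

For the second, let $\rho_\eps$ be the global solutions with kernel $K^\eps$ given by Lemma~\ref{lem:exist}(i). They are uniformly bounded near $t=0$. By Proposition~\ref{prop:smooth}, they satisfy \eqref{eq:eventual} uniformly in $\eps$. By Lemma~\ref{lem:exist}(ii), a subsequence converges to a solution on $[0,\infty)$, which inherits both bounds. Theorem~\ref{thm:agg}, applied from time $T_*$, gives \eqref{eq:stable}.
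\end{proof}

\end{document}
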